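\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\HF}{HF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\defemph}[1]{\textbf{#1}}

\begin{document}

\title{Canonical Bijections in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bijection $A\times A\to B\times B$ of finite sets determines a bijection $A\to B$ without arbitrary choices, while a bijection between the power sets of $A$ and $B$ does not. Feldman and Propp characterized the problems of this kind which have a canonical solution. Their criterion gives no efficient way to compute one, and the inputs are as hard to put in canonical form as arbitrary graphs.

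We show that if a canonical solution exists, then so does a fast one. Polynomial time suffices for every problem built from sums, products and function sets, and for every problem built from sums, products and unordered tuples. When both kinds of construction occur, we obtain time $n^{O(\log\log n)}$. In particular, every implication between polynomial equations which is true in the natural numbers is realized by a canonical polynomial time operation on bijections.
\end{abstract}

\maketitle

\section{Introduction}

To turn a calculation into a bijective proof, one must replace each of its steps by an operation on bijections. Addition and multiplication cause no difficulty. Subtraction is carried out by following paths, as in the involution principle of Garsia and Milne~\cite{GM} and in work of Gordon~\cite{Gordon}. Other steps have no evident counterpart. Examples are dividing by a common factor, extracting a root, and passing from $a^2+b^2=2ab$ to $a=b$.

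Feldman and Propp made a systematic study of such steps~\cite{FP}. The essential requirement is that the new bijection be determined by the old ones, with no reference to the names of the elements. They showed that the only obstruction is symmetry: a procedure exists precisely when the automorphisms of the data always act in the same way on the two sets to be matched. They deduced that Cartesian powers can be cancelled, while Cartesian factors and power sets in general cannot.

This leaves a basic question, which to our knowledge has not been answered: when a canonical procedure exists, must there be an efficient one? The known fast procedures, including those in~\cite{FP}, are designed for particular problems. The general method is to put the input into a canonical form and make the choices there. Exhaustive search does this in factorial time, and Babai's canonical form for graphs~\cite{Babai} does it in quasipolynomial time. To reach polynomial time in this way one would have to solve the graph isomorphism problem, even in the case of square roots (Warning~\ref{warn:graphs}). Here we reach polynomial time by a different method.

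\begin{definition}
A \defemph{construction} is an expression obtained from variables $X_1,\dots,X_k$ and natural numbers by the operations
\[
E+F,\qquad E\times F,\qquad E^F,\qquad E^{[H]}\quad (H\subset\Sigma_r\text{ a subgroup},\ r\geq 1).
\]
Its value on a tuple $X$ of finite sets is a finite set. The first three operations are disjoint union, product and the set of functions, and $E^{[H]}(X)$ is the set of $H$-orbits of $r$-tuples of distinct elements of $E(X)$.

A construction is \defemph{ordered} if every group $H$ in it is trivial, and \defemph{polynomial} if it uses only sums and products.
\end{definition}

Thus $2^E$ is the power set, $E^{[\Sigma_r]}=\binom{E}{r}$, and symmetric powers are sums of constructions $E^{[H]}$.

\begin{definition}
A \defemph{problem} consists of constructions $F_1,G_1,\dots,F_s,G_s$ and $P,Q$. A \defemph{system} $S$ for the problem is a tuple $X$ of finite sets together with bijections
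\[
f_i\colon F_i(X)\to G_i(X)\qquad (1\leq i\leq s).
\]
A \defemph{solution} assigns to every system a bijection $\phi_S\colon P(X)\to Q(X)$, compatibly with all isomorphisms of systems. A problem with a solution is \defemph{solvable}.
\end{definition}

Let $N$ be the sum of the cardinalities $|E(X)|$ over the variables and all other subexpressions $E$ of the problem. Let $m$ be the sum of $|X_j|$ over the variables which occur inside an exponent. The \defemph{size} of the system is $n=N+2^m$. The term $2^m$ matters only in degenerate cases, such as functions into a one point set. Otherwise $n$ is polynomial in the length of the tables of the $f_i$ and of $\phi_S$ (Lemma~\ref{lem:size}). Our main result is the following.

\begin{theorem}\label{thm:main}
A solvable problem has a solution computable in time $n^{O(1)}$ if either
\begin{enumerate}
\item all of its constructions are ordered, or
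\item none of its constructions uses function sets.
\end{enumerate}
Every solvable problem has a solution computable in time $n^{O(\log\log n)}$.
\end{theorem}

The algorithm does not need to know why the problem is solvable. On any input, it returns either the required bijection or a system which shows that the problem has no solution. For polynomial constructions solvability is a matter of arithmetic, and we obtain the following.

\begin{theorem}\label{thm:arith}
Let $F_i,G_i,P,Q$ be polynomials with coefficients in $\N$. The following are equivalent:
\begin{enumerate}
\item Every $x\in\N^k$ with $F_i(x)=G_i(x)$ for all $i$ satisfies $P(x)=Q(x)$.
\item The problem has a solution computable in polynomial time.
\end{enumerate}
\end{theorem}

Both theorems rest on a locality principle, which we prove in Section~\ref{sec:systems}. In a solvable problem, each element of $P(X)$ can be matched with an element of $Q(X)$ which generates the same subsystem. Counting the generators of finite closed subsystems is an idea from the work of Nerode on isols~\cite{Nerode} and of Ellentuck on Dedekind finite cardinals~\cite{Ellentuck}. We need an equivariant form of it, since in general cardinalities do not decide solvability.

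In Section~\ref{sec:matching} we use locality to reduce Theorem~\ref{thm:main} to computing complete invariants of systems generated by a single element. We compute these in Section~\ref{sec:invariants}, using the canonization algorithms of Babai and Luks~\cite{BL} and of Schweitzer and Wiebking~\cite{SW}. Neither algorithm is needed for Theorem~\ref{thm:arith}. That theorem is proved in Section~\ref{sec:examples}, which also contains examples.

\begin{remark}
We do not obtain polynomial time for problems which combine function sets with unordered tuples, and we do not know whether the factor $\log\log n$ can be removed there.
\end{remark}

\subsection{Notation}
The problem is fixed throughout, and implied constants may depend on it. Systems are given by the tables of the $f_i$, and the sets $X_j$ are taken to be disjoint. We write $Y$ for the union of those $X_j$ whose variables occur inside an exponent, so that $m=|Y|$, and we write $Z$ for the union of the others. We put $[c]=\{1,\dots,c\}$; this is the value of the numeral $c$. Words are ordered lexicographically.

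A finite set with an action of a finite group is determined by the multiplicities of its orbits. We may therefore cancel isomorphic summands of such sets, and we do so without comment.

\section{Systems of bijections}\label{sec:systems}

This section decomposes $P(X)$ and $Q(X)$ according to the subsystem which an element generates. The main point (Theorem~\ref{thm:local}) is that for a solvable problem, the corresponding pieces of the two decompositions are isomorphic.

\subsection{Review of the Feldman--Propp criterion}
An isomorphism of systems is a tuple of bijections $X_j\to X_j'$ whose induced maps commute with the $f_i$. In particular, $\Aut(S)$ acts on every set $E(X)$, and the $f_i$ are equivariant.

\begin{definition}
A system $S$ is \defemph{balanced} if $P(X)\cong Q(X)$ as $\Aut(S)$-sets.
\end{definition}

\begin{proposition}[{\cite{FP}}]\label{prop:FP}
A problem is solvable if and only if every system is balanced.
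\end{proposition}

The condition is necessary because $\phi_S$ commutes with $\Aut(S)$. Its sufficiency, for the constructions considered here, also follows from Theorem~\ref{thm:algorithm} below.

\begin{warning}\label{warn:graphs}
Let $A$ and $B$ be two copies of the vertex set of a graph. Define $f\colon A^2\to B^2$ by $f(a,b)=(b,a)$ if $a$ and $b$ are adjacent, and $f(a,b)=(a,b)$ otherwise. The restriction of $f$ to the diagonal recovers the identification of $A$ with $B$. Hence two such systems are isomorphic exactly when the graphs are, and a canonical form for all systems would give one for all graphs.
\end{warning}

We record why our measure of size is the natural one.

\begin{lemma}\label{lem:size}
Consider systems in which every subexpression has a nonempty value and the base of every function set has at least two elements. Their size is bounded by a polynomial in
\[
t=\textstyle\sum_j|X_j|+\sum_i|F_i(X)|+|P(X)|+|Q(X)|.
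\]
\end{lemma}

\begin{proof}
If $E$ is an immediate subexpression of $E'$, then $|E(X)|\leq |E'(X)|+O(1)$. For $E'=E^{[H]}$ this follows from $\binom{e}{r}\geq e-r+1$, and the other cases are clear. Thus $N=O(t)$. Every exponent $F$ has $|F(X)|\leq\log_2N$, so every variable inside it has $|X_j|\leq\log_2N+O(1)$. Therefore $2^m=O(N^k)$.
\end{proof}

\subsection{Closed subsystems}
For $C\subset Z$, let $X|C$ be the tuple of the sets $X_j\cap(Y\cup C)$. Passing to $X|C$ does not change the value of any exponent. It follows that $E(X|C)\subset E(X)$ for each subexpression $E$.

We define the \defemph{support} $\supp(w)\subset Z$ of $w\in E(X)$ recursively. An element $z\in Z$ has support $\{z\}$, and an element of $Y$ or of a numeral has empty support. An element of a sum keeps the support it has in its summand. The support of a pair, a function, or an orbit of tuples is the union of the supports of its entries or values. Induction on $E$ gives
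\[
E(X|C)=\{w\in E(X)\mid \supp(w)\subset C\}.
\]

\begin{definition}
A subset $C\subset Z$ is \defemph{closed} if for all $i$ and all $w\in F_i(X)$,
\[
\supp(w)\subset C\iff \supp(f_i(w))\subset C.
\]
In this case the $f_i$ restrict to bijections $F_i(X|C)\to G_i(X|C)$, and we obtain a \defemph{subsystem} $S|C$.
\end{definition}

It is immediate that $Z$ is closed and that intersections of closed sets are closed. Moreover, if $C$ is closed, then the closed sets of $S|C$ are the closed sets of $S$ contained in $C$.

Each element $u\in E(X)$ therefore has a \defemph{closure} $\cl(u)$, the smallest closed set containing $\supp(u)$. It is the same whether computed in $S$ or in a subsystem containing $u$. Let $g_1,\dots,g_{2s}$ be the maps $f_i$ and their inverses. Then $\cl(u)$ is the union of the sets
\begin{equation}\label{eq:stages}
Z_0=\supp(u),\qquad Z_{t+1}=Z_t\cup\bigcup_{l}\ \bigcup_{\supp(w)\subset Z_t}\supp(g_l(w)),
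\end{equation}
where $w$ runs through the domain of $g_l$. In particular, it can be computed in time $N^{O(1)}$.

\subsection{Generators}

\begin{definition}
An element $u$ \defemph{generates} $S$ if $\cl(u)=Z$. We write $P^\circ(S)\subset P(X)$ and $Q^\circ(S)\subset Q(X)$ for the sets of generators.
\end{definition}

Sorting elements by their closures gives decompositions
\begin{equation}\label{eq:decomp}
P(X)=\coprod_{C\text{ closed}}P^\circ(S|C),\qquad Q(X)=\coprod_{C\text{ closed}}Q^\circ(S|C).
\end{equation}

\begin{proposition}\label{prop:step}
Suppose that $P^\circ(S|C)\cong Q^\circ(S|C)$ as $\Aut(S|C)$-sets for every closed $C\neq Z$. Then $S$ is balanced if and only if $P^\circ(S)\cong Q^\circ(S)$ as $\Aut(S)$-sets.
\end{proposition}

\begin{proof}
The group $\Gamma=\Aut(S)$ permutes the closed sets. The stabilizer $\Gamma_C$ of $C$ acts on $P^\circ(S|C)$ and $Q^\circ(S|C)$ through the restriction map $\Gamma_C\to\Aut(S|C)$. By~\eqref{eq:decomp}, there is an isomorphism of $\Gamma$-sets
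\[
P(X)\cong P^\circ(S)\amalg\coprod_{C}\Gamma\times_{\Gamma_C}P^\circ(S|C),
\]
where $C$ runs over representatives of the orbits of proper closed sets. The same formula holds for $Q$. By hypothesis, the summands indexed by $C$ in the two formulas are isomorphic, and we may cancel them.
\end{proof}

Induction on $|Z|$ now gives the locality principle.

\begin{theorem}\label{thm:local}
If every subsystem of $S$, including $S$ itself, is balanced, then $P^\circ(S)\cong Q^\circ(S)$ as $\Aut(S)$-sets. In particular, this holds for all systems of a solvable problem.
\end{theorem}

\section{Bijections from complete invariants}\label{sec:matching}

Theorem~\ref{thm:local} says that the sets of generators can be matched equivariantly. We now choose such a matching in a way that does not depend on the names of the elements.

\begin{definition}
A \defemph{marked system} is a triple $(T,u,v)$, where $T$ is a system, $u\in P^\circ(T)$ and $v\in Q^\circ(T)$. A \defemph{complete invariant} on a class of objects is a function to words which takes the same value on two objects if and only if they are isomorphic.
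\end{definition}

Fix a complete invariant $I$ of marked systems. For a system $T$, the nonempty fibers of $I(T,-,-)$ are exactly the $\Aut(T)$-orbits on $P^\circ(T)\times Q^\circ(T)$, and the values of $I$ put these orbits in order. We construct a subset $M_T\subset P^\circ(T)\times Q^\circ(T)$ by starting with the empty set and examining the orbits in this order. We add an orbit whenever the result is still the graph of a partial bijection.

\begin{lemma}\label{lem:greedy}
Every isomorphism $T\to T'$ carries $M_T$ to $M_{T'}$. The set $M_T$ is the graph of a bijection $P^\circ(T)\to Q^\circ(T)$ if and only if these are isomorphic $\Aut(T)$-sets.
\end{lemma}

\begin{proof}
An isomorphism preserves $I$, and hence every step of the construction. In particular, $M_T$ is $\Aut(T)$-invariant, which proves one direction of the second claim.

Conversely, suppose that $P^\circ(T)\cong Q^\circ(T)$. The subsets matched by $M_T$ are isomorphic $\Aut(T)$-sets, so their complements are isomorphic too. If the complements were nonempty, they would contain elements $u$ and $v$ with the same stabilizer. The orbit of $(u,v)$ would then be the graph of a bijection between two unmatched orbits, and it would have been added when it was examined.
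\end{proof}

\begin{theorem}\label{thm:algorithm}
There is an algorithm which takes a system $S$ and returns either a bijection $\phi_S\colon P(X)\to Q(X)$ or an unbalanced subsystem of $S$. The bijections it returns commute with isomorphisms of systems. It evaluates $I$ at most $N^2$ times, always on marked subsystems of $S$, and takes $N^{O(1)}$ further steps.
\end{theorem}

\begin{proof}
Compute the closures of all elements of $P(X)$ and $Q(X)$. For each closed set $C$ which arises in this way, compute $M_{S|C}$. For all other closed sets, both sets of generators are empty. A pair $(u,v)$ is submitted to $I$ only when $\cl(u)=\cl(v)$, and then only once.

If every $M_{S|C}$ is the graph of a bijection, return their union. This is a bijection by~\eqref{eq:decomp}. Isomorphisms preserve closures, so Lemma~\ref{lem:greedy} shows that it commutes with isomorphisms.

Otherwise, choose $C$ minimal such that $M_{S|C}$ is not the graph of a bijection, and return $S|C$. Lemma~\ref{lem:greedy} and Proposition~\ref{prop:step}, applied to $S|C$, show that this system is not balanced.
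\end{proof}

For a solvable problem the second outcome never occurs, so the algorithm computes a solution. Note that $\phi_S$ restricts to $\phi_{S|C}$ on every subsystem.

\section{Complete invariants of marked systems}\label{sec:invariants}

It remains to compute $I$. In a marked system, every element of $Z$ is reached from $u$ by the process~\eqref{eq:stages}. For ordered constructions, the way in which an element is reached identifies it relative to $Y$. For unordered constructions, each step leaves a bounded ambiguity, which we control with permutation groups.

\subsection{Ordered constructions}
Let $\HF(Y)$ be the collection of hereditarily finite sets whose atoms are the elements of $Y$. Numbers, tuples and functions are regarded as sets in the usual way. We present $x\in\HF(Y)$ by the membership graph on its transitive closure, and we write $\|x\|$ for the number of vertices of this graph plus $|Y|$.

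If $Y$ is linearly ordered, then $x$ can be written canonically as a word in time $\|x\|^{O(1)}$. Number the atoms first, and then the sets in order of rank, comparing sets of equal rank by the sorted lists of their members. For unordered $Y$ we use the following theorem, which is trivial when $Y$ is empty.

\begin{theorem}[{\cite{SW}}]\label{thm:SW}
Given $Y$ and $x\in\HF(Y)$, one can compute in time $2^{O(|Y|)}\|x\|^{O(1)}$ a bijection $\lambda\colon Y\to[|Y|]$ such that $\lambda(x)$ depends only on the isomorphism class of the pair $(Y,x)$.
\end{theorem}

The next argument is a form of generator enumeration~\cite{Miller}, carried out without ordering $Y$.

\begin{proposition}\label{prop:ordered}
If all constructions in the problem are ordered, then marked systems have a complete invariant computable in time $2^{O(m)}N^{O(1)}$.
\end{proposition}

\begin{proof}
We first give each $w\in E(X)$ a set of \emph{addresses} $a\in\HF(Y)$, with values $w[a]\in Z$. An element $z\in Z$ has the single address $\emptyset$, with value $z$. Elements of $Y$ and of numerals have no addresses, and elements of a sum keep the addresses they have in their summands. A pair, a tuple or a function $w$ is indexed by $[2]$, by $[r]$, or by the value $F(X)$ of an exponent. Each of these index sets lies in $\HF(Y)$. The addresses of $w$ are the pairs $(i,a)$ with $a$ an address of $w(i)$, and $w[(i,a)]=w(i)[a]$. Each element has $N^{O(1)}$ addresses, and their values make up its support.

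Let $(T,u,v)$ be a marked system. Since $u$ generates, the sets $Z_t$ of~\eqref{eq:stages} exhaust $Z$. We define a name $\nu(z)\in\HF(Y)$ for $z\in Z_t$ by induction on $t$, and we put $\nu(y)=y$ for $y\in Y$. Once $\nu$ is defined and injective on $Z_t$, it induces an injection $w\mapsto\nu(w)\in\HF(Y)$ on the elements of each $E(X)$ with support in $Z_t$. For $z\in Z_0$, let
\[
\nu(z)=\big(0,\{a\mid u[a]=z\}\big).
\]
For $z\in Z_{t+1}\setminus Z_t$, let
\[
\nu(z)=\big(t+1,\{(l,\nu(w),a)\mid \supp(w)\subset Z_t,\ g_l(w)[a]=z\}\big).
\]
In both cases the second coordinate is nonempty, and any one of its members determines $z$. Hence $\nu$ remains injective.

Transport the marked system along $\nu$. Let $x\in\HF(Y)$ be the tuple consisting of the sets $\nu(X_j)$, the graphs of the maps $\nu f_i\nu^{-1}$, and the elements $\nu(u)$ and $\nu(v)$. There are at most $N$ names. Each is assembled from earlier names using $N^{O(1)}$ further sets. Thus $\|x\|=N^{O(1)}$, and $x$ can be computed in time $N^{O(1)}$.

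An isomorphism of marked systems restricts to a bijection $Y\to Y'$. By induction on $t$, this bijection carries the name of each element to the name of its image, and so it carries $x$ to $x'$. Conversely, a bijection $Y\to Y'$ carrying $x$ to $x'$ induces bijections $\nu(X_j)\to\nu(X'_j)$, and these form an isomorphism of the transported marked systems. The word for $\lambda(x)$ from Theorem~\ref{thm:SW} is therefore a complete invariant.
\end{proof}

\subsection{Structures with bounded branching}
A \emph{string} on a finite set $\Omega$ is a function from $\Omega$ to words. Permutations of $\Omega$ act on strings by precomposition. Call a finite group \emph{$D$-bounded} if all its composition factors have order at most $D$. This property passes to subgroups, quotients and extensions.

\begin{theorem}[{\cite{BL}}]\label{thm:BL}
Fix $D$. Suppose given a linearly ordered set $\Omega$, generators of a $D$-bounded group $\Delta$ of permutations of $\Omega$, and a string $\sigma$ on $\Omega$. In polynomial time one can compute a member $\sigma^*$ of the orbit $\sigma\Delta$ which depends only on $\Delta$ and on the orbit. One can also compute the coset $\{\delta\in\Delta\mid\sigma\delta=\sigma^*\}$.
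\end{theorem}

Cosets are given by a representative and generators. Any generating set can be replaced in polynomial time by one of polynomial size which depends only on the group: take the lexicographically least coset representatives in the chain of pointwise stabilizers. We always make this replacement.

\begin{definition}
A \defemph{rooted structure} is a finite set $V$ with an element $o$ and a string $c$ on $V^3$. Its \defemph{fibers} are the sets
\[
V(a,b,\kappa)=\{w\in V\mid c(a,b,w)=\kappa\}.
\]
Put $V_0=\{o\}$. Let $V_{t+1}$ be the union of $V_t$ with all fibers $V(a,b,\kappa)$ which have $a,b\in V_t$ and at most $d$ elements. The structure is \defemph{$d$-generated} if $V_t=V$ for some $t$.
\end{definition}

The following is an application of Luks's method for graphs of bounded valence~\cite{Luks}. A closely related class of graphs appears in~\cite{GNW}.

\begin{proposition}\label{prop:bounded}
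For fixed $d$, the $d$-generated rooted structures have a complete invariant computable in polynomial time.
\end{proposition}

\begin{proof}
Put $D=d!$ and $n_t=|V_t|$. We construct a set $\Lambda_t$ of bijections $[n_t]\to V_t$ with the following properties:
\begin{enumerate}
\item It is a coset $\lambda\Delta_t$ of a $D$-bounded subgroup $\Delta_t\subset\Sigma_{n_t}$.
\item Its members send $1$ to $o$.
\item For every isomorphism $\theta\colon V\to V'$ of rooted structures, $\theta\Lambda_t=\Lambda'_t$.
\end{enumerate}
There is only one choice for $\Lambda_0$.

Suppose $\Lambda_t$ has been constructed. Let $K$ be the set of values of $c$, and let
\[
\Omega=[n_t]\amalg\big([n_t]^2\times K\times[d]\big).
\]
Order $\Omega$ with $[n_t]$ first and the rest lexicographically. A \emph{listing} is a map $e\colon\Omega\to V_{t+1}\amalg\{*\}$ which restricts on $[n_t]$ to a member of $\Lambda_t$ and satisfies the following for all $(i,j,\kappa)$. If $V(e(i),e(j),\kappa)$ has at most $d$ elements, then each of them occurs exactly once among the $d$ values $e(i,j,\kappa,-)$, and the remaining values are $*$. Otherwise all $d$ values are $*$. The image of a listing contains $V_{t+1}$. The $D$-bounded group
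\[
\widetilde\Delta=\Sigma_d^{\,[n_t]^2\times K}\rtimes\Delta_t
\]
acts on $\Omega$, and the listings form a single orbit under precomposition.

To a listing $e$ we attach the string $\sigma_e$ on $\Omega^2$ which records whether $e(p)=e(q)\neq *$. These strings form one $\widetilde\Delta$-orbit. Let $\sigma^*$ be its representative from Theorem~\ref{thm:BL}. It describes an equivalence relation on a subset of $\Omega$ with $n_{t+1}$ classes, and we number the classes in the order of their least elements. Every listing $e$ with $\sigma_e=\sigma^*$ then induces a bijection $[n_{t+1}]\to V_{t+1}$. Let $\Lambda_{t+1}$ be the set of these bijections.

The listings with $\sigma_e=\sigma^*$ form an orbit of the stabilizer of $\sigma^*$ in $\widetilde\Delta$. Hence $\Lambda_{t+1}$ is a coset of the group which this stabilizer induces on the classes. This proves (1), and (2) is clear. For (3), observe that isomorphic structures give the same $\Omega$ and $\widetilde\Delta$, and that $\theta$ carries listings to listings without changing their strings. They therefore give the same $\sigma^*$, and (3) follows. Theorem~\ref{thm:BL}, applied to the string of any one listing, computes $\Lambda_{t+1}$ in polynomial time.

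After at most $|V|$ steps we have $V_t=V$. The strings $c\circ\lambda^3$ on $[n_t]^3$, for $\lambda\in\Lambda_t$, form a $\Delta_t$-orbit. We return its representative from Theorem~\ref{thm:BL}. This is an invariant by (3). It is complete, since by (2) it is a copy of the structure with root $1$.
\end{proof}

\subsection{Arbitrary constructions}

\begin{proposition}\label{prop:general}
For any problem, marked systems have a complete invariant computable in time $m!\,N^{O(1)}$.
\end{proposition}

\begin{proof}
Let $(T,u,v)$ be a marked system, and let $\rho$ be a linear order on $Y$. It induces a lexicographic order on the value $F(X)$ of each exponent. We encode $(T,u,v,\rho)$ as a rooted structure.

Let $V$ be the disjoint union of the following sets, which we call sorts:
\begin{itemize}
\item $E(X)$, for each variable or other subexpression $E$;
\item the Cartesian powers $E(X)^j$ with $0\leq j\leq|F(X)|$, for each subexpression $E^F$;
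\item the Cartesian powers $E(X)^j$ with $0\leq j\leq r$, for each subexpression $E^{[H]}$ with $H\subset\Sigma_r$.
\end{itemize}
Then $|V|=N^{O(1)}$. We give $V$ named unary relations for the sorts, for $u$ and $v$, for each element of a numeral, and for the element of $Y$ in each position of $\rho$. We also give it named binary relations for the graphs of the following maps:
\begin{itemize}
\item the inclusions into sums and the projections from products;
\item the projections of $E(X)^{j+1}$ to $E(X)^j$ and to $E(X)$;
\item the bijections $E(X)^{|F(X)|}\to E^F(X)$ determined by $\rho$;
\item the quotient maps from tuples of distinct elements to $E^{[H]}(X)$;
\item the bijections $f_i$.
\end{itemize}
Let $c(a,b,w)$ record all the relations which hold among $a$, $b$ and $w$, and take $u$ as the root.

An isomorphism between two such structures restricts to bijections $X_j\to X_j'$. By induction on subexpressions, it is induced by these bijections on every sort. Thus isomorphisms of the structures are the same as isomorphisms of the quadruples $(T,u,v,\rho)$.

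Let $d\geq 1$ bound the orders of the groups $H$ in the problem. We claim that the structure is $d$-generated. Put $R=\bigcup_tV_t$. The set $R$ contains every element which is alone in a unary relation. In particular, it contains $Y$, the elements of numerals, and the empty tuples. A pair lies in $R$ if and only if both of its projections do, because each projection is determined by the pair and the pair is determined by the two projections. Each of the other maps listed above is at most $d$-to-one, so an element of its domain lies in $R$ if and only if its image does. Induction on subexpressions and on $j$ now shows that
\[
w\in R\iff\supp(w)\subset R\cap Z\qquad\text{for all }w\in V,
\]
where the support of a tuple is the union of the supports of its entries. Since $R$ is preserved by the $f_i$ and their inverses, $R\cap Z$ is closed. It contains $\supp(u)$, so it equals $Z$. Hence $R=V$, proving the claim.

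Proposition~\ref{prop:bounded} now gives a complete invariant of $(T,u,v,\rho)$ in time $N^{O(1)}$. Its least value over the $m!$ choices of $\rho$ is a complete invariant of $(T,u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:algorithm}, noting that $N\leq n$ and $m\leq\log_2n$. In case (1), use the invariant of Proposition~\ref{prop:ordered}. Otherwise use that of Proposition~\ref{prop:general}. In case (2) we have $m=0$, and in general $m!=n^{O(\log\log n)}$.
\end{proof}

\section{Solvable problems}\label{sec:examples}

To apply Theorem~\ref{thm:main} one only has to check that systems are balanced. By a theorem of Burnside~\cite{Burnside}, two finite $\Gamma$-sets are isomorphic if and only if every subgroup of $\Gamma$ has the same number of fixed points on both. As in~\cite{FP}, this reduces the check to counting.

\subsection{Polynomial constructions}

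\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Every solution $x\in\N^k$ of the equations is the tuple of cardinalities of some system, so (2) implies (1).

Assume (1). Let $S$ be a system and let $K\subset\Aut(S)$ be a subgroup. Fixed points commute with sums and products, so the $f_i$ restrict to bijections $F_i(X^K)\to G_i(X^K)$. Applying (1) to the cardinalities of the sets $X_j^K$ gives $|P(X)^K|=|Q(X)^K|$. Thus $S$ is balanced, and Theorem~\ref{thm:main} applies. Since $Y$ is empty, Theorem~\ref{thm:SW} is not needed.
\end{proof}

\begin{example}
For every nonconstant polynomial $F$ with coefficients in $\N$, a bijection $F(A)\to F(B)$ canonically yields a bijection $A\to B$ in polynomial time. So does a bijection $A^2+B^2\to 2\times A\times B$. The equality case of the Cauchy--Schwarz inequality similarly turns a bijection
\[
(A^2+B^2)\times(C^2+D^2)\to(A\times C+B\times D)^2
\]
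into a bijection $A\times D\to B\times C$.
\end{example}

\begin{remark}
Take $P=1$ and $Q=0$. The problem is then solvable exactly when the equations $F_i=G_i$ have no solution in $\N^k$. By Matiyasevich's theorem~\cite{Mat}, solvability is undecidable, although one algorithm solves all the solvable problems.
\end{remark}

Bijections in combinatorics are often required to preserve a statistic. A \emph{weighted system} for a polynomial problem is one in which the elements of the $X_j$ have weights in $\N$, preserved by the $f_i$. Here weights are added in products, and elements of numerals have weight zero.

\begin{proposition}
Suppose that condition (1) of Theorem~\ref{thm:arith} holds for all $x\in\N[q]^k$. Then weighted systems have weight preserving bijections $P(X)\to Q(X)$ which commute with weighted isomorphisms and are computable in polynomial time.
\end{proposition}

\begin{proof}
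Let $\Gamma$ be the group of weighted automorphisms of a weighted system. Apply the hypothesis to the weight enumerators of the sets $X_j^K$, for each subgroup $K\subset\Gamma$. This shows that for every $e$, the elements of weight $e$ in $P(X)$ and in $Q(X)$ form isomorphic $\Gamma$-sets. Subsystems of weighted systems are weighted, so the proofs in Sections~\ref{sec:systems} and~\ref{sec:matching} apply to each weight separately. For the complete invariant, append the graph of the weight function to the tuple $x$ in the proof of Proposition~\ref{prop:ordered}.
\end{proof}

\subsection{Other constructions}
With function sets or unordered tuples, solvability is no longer decided by cardinalities alone. In these examples $K$ denotes a subgroup of $\Aut(S)$.

\begin{example}
A bijection $2^A\to 2^B$ does not canonically yield a bijection $A\to B$~\cite{FP}. It does yield a bijection $3^A\to 3^B$. Indeed, $K$ has $c^{|A/K|}$ fixed points on $c^A$, and the given bijection forces $|A/K|=|B/K|$. By Theorem~\ref{thm:main}(1), the new bijection can be computed in polynomial time.
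\end{example}

\begin{example}
A bijection $A^{1+C}\to B^{1+C}$ yields a bijection $A\to B$. Suppose that $K$ is minimal such that $a=|A^K|$ and $b=|B^K|$ differ. The number of fixed points of $K$ on $A^{1+C}$ is the product of the numbers $|A^L|$ over the orbits $K/L$ of $1+C$. For $L\neq K$ we have $|A^L|=|B^L|\geq\max(a,b)>0$. Hence $a^e=b^e$ with $e=1+|C^K|$, a contradiction. Theorem~\ref{thm:main}(1) therefore extracts roots of variable degree in time polynomial in the size of the system.
\end{example}

\begin{example}
The construction $\binom{X}{2}$ cannot be cancelled, but
\[
F(X)=X^2+\tbinom{X}{2}
\]
can. Given a bijection $F(A)\to F(B)$, suppose again that $K$ is minimal such that $a=|A^K|$ and $b=|B^K|$ differ. The group $K$ has $2^e-1$ subgroups $L$ of index two, for some $e\geq 0$. An invariant two element subset is either a pair of fixed points or an orbit, so
\[
|F(A)^K|=a^2+\binom{a}{2}+\sum_L\frac{|A^L|-a}{2}
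=\frac12\Big(3a^2-2^ea+\sum_L|A^L|\Big).
\]
Comparing with the same formula for $B$ gives $3(a+b)=2^e$, which is impossible. This argument does not suggest any particular bijection $A\to B$, but Theorem~\ref{thm:main}(2) computes a canonical one in polynomial time.
\end{example}

\begin{warning}
Our algorithm uses the fact that all subsystems of the input are balanced. If we knew only that the input itself is balanced, the task would include canonically labeling graphs with no nontrivial automorphisms. To see this, encode such a graph on $A$ by the permutation of $2\times A^2$ which exchanges the two copies of each edge. Encode a linear order on a set $B$ of the same cardinality in the same way. The resulting system has trivial automorphism group, so it is balanced for $P=A$ and $Q=B$. A canonical bijection $A\to B$ is then a canonical labeling of the graph.
\end{warning}

\end{document}
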